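\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\newtheorem*{theorem}{Theorem}
\newcommand{\Rmax}{R_{\max}}
\newcommand{\Wi}{\mathit{Wi}}
\newcommand{\Ku}{\mathit{Ku}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\numberwithin{equation}{section}

\title{Coexistence of coiled and stretched polymers\\ in a slowly varying random flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stationary distribution of the extension of an elastic dumbbell is determined in the limit of large Kubo number $\Ku$, for two- and three-dimensional random flows that need be neither renewing nor Gaussian. We prove that the logarithm of the extension, divided by $\Ku$, converges to the content of a dam of capacity $H=\ln(\Rmax/R_0)/\Ku$, where $R_0$ and $\Rmax$ are the equilibrium and maximum lengths. The empty and the full dam correspond to a coiled and a stretched peak, whose shapes and weights are obtained. In the Gaussian renewing flow, the power-law exponent is calculated for all Weissenberg numbers $\Wi$. The distribution for the FENE model is shown to be bimodal at every $\Wi$, and a sharp coil--stretch transition at $\Wi=1/2$ emerges only as $H\to\infty$.
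\end{abstract}

\section{Introduction}

Whether a flow unravels a polymer depends on how strong the velocity gradient is and on how long it persists. In a steady linear flow, the relevant rate is the largest real part $s$ of the eigenvalues of the gradient. A polymer with relaxation time $\tau_p$ keeps a size of the order of $R_0$ if $s\tau_p<1/2$, and reaches a finite fraction of its maximum length $\Rmax$ if $s\tau_p>1/2$ \citep{dG74,ORL82}.

In a random flow, the role of $s$ is played by the Lyapunov exponent $\lambda$. \citet{BFL00} and \citet{C00} found that the probability density function (PDF) of the extension behaves as $p(R)\propto R^{-1-\alpha}$ for $R_0\ll R\ll\Rmax$. The exponent $\alpha$ changes sign when the Weissenberg number $\Wi=\lambda\tau_p$ equals $1/2$. When the gradient is white in time, the whole PDF is known for the finitely extensible nonlinear elastic (FENE) dumbbell \citep{MAV05}. This case has recently been derived rigorously from stochastic transport models \citep{FT24,BT26}.

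The opposite case, in which the correlation time $\tau_c$ and the Kubo number $\Ku=\lambda\tau_c$ are large, was studied by \citet{MV11} in a two-dimensional Gaussian renewing flow. From a quadratic approximation valid near $\Wi=1/2$, they deduced that $\alpha=O(\Ku^{-1})$. Their simulations revealed a bimodal PDF, with probability passing from one peak to the other as $\Wi$ grows. They explained this qualitatively by regarding the flow as a succession of frozen gradients, and suggested that the scenario extends beyond their model. Later work has dealt with the exponent at large $\Wi$ \citep{FP12} and with its value in a renewing Couette flow, in a time-correlated Gaussian flow and in turbulence \citep{PPV23}. To our knowledge, the bimodal distribution itself has not been calculated, nor has its generality been established.

Here we determine the limiting distribution at large $\Ku$ and large $\Rmax/R_0$, for every $\Wi$, in two and three dimensions. The result covers isotropic renewing flows, Gaussian flows that vary continuously in time, and nonlinear diffusion models of the gradient. The correlation time and the extensibility enter only through
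\begin{equation}\label{eq:H}
H=\frac{\ln(\Rmax/R_0)}{\Ku}.
\end{equation}
The frozen-gradient picture is exact for $H=0$, where it needs no mixing or isotropy assumption and where $\Wi=1/2$ is not a threshold. For $H>0$, the weights of the peaks depend on the history of the flow. The usual transition is recovered as $H\to\infty$. We also replace the estimate $\alpha=O(\Ku^{-1})$ by the exact limit of $\alpha\Ku$ at all $\Wi$.

Two ingredients are borrowed. The view of a multiplicative process as a random walk of its logarithm against a barrier is familiar \citep{SC97,FP12}. The limit process is the finite dam of storage theory \citep{M59,A03}. Our task is to show that the vector dynamics, with its singular spring and its thermal noise, reduces to that process, and to resolve the two peaks that sit at the barriers.

Sections~\ref{sec:model} and~\ref{sec:flow} describe the polymer and the flows. Section~\ref{sec:results} states the limit law, draws its consequences and proves it. Section~\ref{sec:concl} discusses its scope.

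\section{Elastic dumbbell model}\label{sec:model}

We measure lengths in units of $R_0$ and set $b=\Rmax/R_0$ and $\kappa=1/(2\tau_p)$. In dimension $d=2$ or $3$, the end-to-end vector obeys \citep{BCAH87}
\begin{equation}\label{eq:dumbbell}
\dd\bm R=[\sigma(t)-\kappa f]\bm R\,\dd t+\dd\bm N .
\end{equation}
Here $\sigma$ is the Lagrangian velocity gradient, and $\bm N$ is a Brownian motion with variance $2\kappa t$ per component. For the FENE model $f=1/(1-R^2/b^2)$, with $R=|\bm R|$. We take $b\ge2$, so that $R$ never reaches $b$ \citep{JL03}. For the Hookean model $b=\infty$ and $f=1$.

By a stationary state we mean a solution that is jointly stationary with the flow, the future increments of $\bm N$ being independent of the whole flow and of the past of $\bm R$. Our results apply to every such state.

Two estimates will be needed. Let $\Phi(t,t')$ be the propagator of the line-element equation $\dot{\bm\ell}=\sigma\bm\ell$. Since $f$ is a scalar,
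\begin{equation}\label{eq:duhamel}
\bm R(t)=G(t,t_0)\bm R(t_0)+\int_{t_0}^tG(t,t')\,\dd\bm N(t'),
\qquad G(t,t')=\ee^{-\kappa\int_{t'}^tf}\,\Phi(t,t').
\end{equation}
The integral is defined path by path through integration by parts. If $\|\sigma\|\le m$, the total variation of $G(t,\cdot)$ on $[t-1,t]$ is at most
$\ee^m\int(\kappa f+m)\exp(-\kappa\int_{t'}^tf)\,\dd t'\le(1+m)\ee^m$, however large $f$ may be. Cutting $[t_0,t]$ into intervals of length at most one therefore gives
\begin{equation}\label{eq:noise}
|\bm R(t)-G(t,t_0)\bm R(t_0)|\le(2+m)\ee^m\sum_{0\le j<t-t_0}\|G(t,t-j)\|\,\nu(t-j),
\end{equation}
where $\nu(t)$ is the oscillation of $\bm N$ over $[t-1,t]$.

Next, put $\bm x=\bm R/b$, so that $f^2x^2=f^2-f$. By It\^o's formula, the drift of $\ln f$ is
\[
2f\,\bm x\cdot\sigma\bm x-2\kappa f^2x^2+\frac{\kappa}{b^2}(2df+4f^2x^2)
\le-\frac{\kappa f^2}{2}+\frac{(2\|\sigma\|+3\kappa)^2}{2\kappa}.
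\]
Since $\ln f\ge0$, averaging over a long time shows that in a stationary state
\begin{equation}\label{eq:f2}
\langle f^2\rangle\le\langle(3+2\|\sigma\|/\kappa)^2\rangle ,
\end{equation}
uniformly in $b$ and $\tau_c$.

\section{Slowly varying random flows}\label{sec:flow}

We write $T=\tau_c$ and $\sigma(t)=A(t/T)$. The process $A(u)$ is fixed, stationary and right-continuous with left limits. Its one-time law has finite variance and a density on the space of traceless matrices. We denote by $s(M)\ge0$ the largest real part of the eigenvalues of a traceless matrix $M$, and abbreviate $s(A(u))$ to $s$. Almost surely, $A(0)$ has distinct eigenvalues and $s\ne\kappa$.

We assume $\langle s\rangle>0$ and choose the unit of time so that $\langle s\rangle=1$. From now on the dimensionless numbers are built on this rate:
\[
\Ku=T,\qquad \Wi=\tau_p=1/(2\kappa).
\]
For the flow of \citet{MV11}, we show below that $\lambda=1+O(1/T)$, so the two conventions agree in the limit.

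When $H>0$, two further properties are required.
\begin{itemize}
\item[(A)] For all $u<v$, $T^{-1}\ln\|\Phi(Tv,Tu)\|\to\int_u^vs$ in probability as $T\to\infty$.
\item[(B)] The process $A$ is ergodic. For all $U,\eta>0$, there is a positive probability that $s<\eta$ throughout $[0,U]$.
\end{itemize}
Property (A) excludes flows that systematically undo their own stretching, such as a strain that changes sign along fixed axes. It is a finite-time form of the slow-flow law $\lambda\to\langle s\rangle$ of \citet{CFKL96}; see \citet{MSS24} for rigorous slow limits of this kind in population models. We now verify it for the flows of interest.

The starting point is a standard perturbation estimate \citep[cf.][]{Co78}. For every $M$ and $\varepsilon>0$ there are $\delta,C>0$ such that, if $\|\sigma-M\|\le\delta$ on $(t',t)$, then
\begin{equation}\label{eq:frozen}
C^{-1}\ee^{(s(M)-\varepsilon)(t-t')}\le\|\Phi(t,t')\|\le C\ee^{(s(M)+\varepsilon)(t-t')}.
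\end{equation}
Indeed, in a suitable complex basis $\sigma$ differs from the diagonal matrix of the eigenvalues of $M$ by an arbitrarily small amount. This gives the upper bound. Let $\bm\ell_1$ collect the components whose eigenvalues have real part $s(M)$, and $\bm\ell_2$ the others. Once the perturbation is small compared with the gap between the real parts, the cone $|\bm\ell_2|\le|\bm\ell_1|$ is invariant. In this cone $|\bm\ell_1|$ grows at a rate of at least $s(M)-\varepsilon$.

For each realisation, compactness allows us to cut $[u,v]$ into finitely many pieces on which \eqref{eq:frozen} applies and $|s-s(M)|\le\varepsilon$. Hence, for any flow,
\begin{equation}\label{eq:upper}
\limsup_{T\to\infty}T^{-1}\ln\|\Phi(Tv,Tu)\|\le\int_u^vs .
\end{equation}
To obtain (A), it remains to show that only a factor $\ee^{o(T)}$ is lost when two pieces are joined. We use
\begin{equation}\label{eq:glue}
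\|\Phi_+J\Phi_-\|\ge\|\Phi_+\|\,\|\Phi_-\|\,|\bm e\cdot J\bm e'|,
\end{equation}
where $\bm e$ is a leading right singular vector of $\Phi_+$, $\bm e'$ is a leading left singular vector of $\Phi_-$, and $J$ is any matrix.

\paragraph{Renewing flows.}
Let $A$ be constant on consecutive unit intervals, with independent values drawn from an isotropic law whose support contains the origin. The renewal times are given a uniformly random phase, which amounts to sampling the polymer uniformly in time. On each interval $\|\ee^{\sigma t}\|\ge\ee^{st}$. At a renewal, \eqref{eq:glue} applies with $J=I$ and with $\bm e$ uniform on the sphere and independent of $\bm e'$. This proves (A), and (B) is immediate.

\paragraph{Gaussian flows.}
Let $A=A_0+\sum_k\zeta_k(u)E_k$, where $A_0$ is constant and the $E_k$ form a basis of the traceless matrices. The $\zeta_k$ are independent stationary Gaussian processes with continuous paths, whose spectral densities are at least $c(1+|\varpi|)^{-n}$ at frequency $\varpi$, for some $c,n>0$. The Ornstein--Uhlenbeck model of \citet{BKL97}, used by \citet{PPV23}, is an example.

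With probability close to one, \eqref{eq:frozen} applies on every piece of a fine deterministic partition. It is therefore enough to treat a fixed junction $v$. Take a smooth function $\chi\ge0$ with support in $[0,1]$ and unit integral, and set $h(u)=T^{-n}\chi(T^2(u-v))$. The squared Cameron--Martin norm of $h$ is at most a constant times $\int|\hat h|^2(1+|\varpi|)^n\dd\varpi=O(T^{-2})$. For large $T$, subtracting $h(u)h(u')$ from the covariance of $\zeta_k$ thus leaves a covariance. We may then write $A=\tilde A+h\Gamma$, where $\Gamma=\sum_kg_kE_k$ has independent standard normal coefficients and is independent of $\tilde A$.

Let $J$ be the propagator from $Tv$ to $Tv+1/T$, and let $\Phi_\mp$ be the propagators before and after this interval. The vectors $\bm e,\bm e'$ depend on $\tilde A$ only. The traceless matrix $E=\bm e\bm e'^{\mathrm T}-(\bm e\cdot\bm e')I/d$ satisfies $\bm e\cdot E\bm e'\ge1/2$. Given $\tilde A$, decompose $\Gamma=gE+\Gamma'$, where $g$ is Gaussian and independent of $\Gamma'$, with variance bounded above and below. As long as $|g|$ and $\|\tilde A+h\Gamma'\|$ do not exceed $T^{1/2}$, all propagators within the short interval are $I+o(1)$. Hence
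\[
\partial_g(\bm e\cdot J\bm e')=T^{-n-1}[\bm e\cdot E\bm e'+o(1)].
\]
In this range, the values of $g$ for which $|\bm e\cdot J\bm e'|\le T^{-n-2}$ form an interval of length $O(1/T)$. The loss in \eqref{eq:glue} is thus at most a power of $T$, with probability tending to one, and (A) follows.

Property (B) also holds. A Gaussian process with a spectral density is ergodic, and the paths have full support because all smooth compactly supported functions have finite Cameron--Martin norm.

\paragraph{Diffusion models.}
Let $A$ be a stationary diffusion of finite variance, with locally Lipschitz drift and non-degenerate additive noise. The equation of \citet{CM06} has this form. By Girsanov's theorem, the law of $A$ on a bounded interval is absolutely continuous with respect to that of an Ornstein--Uhlenbeck process. Such a change of law preserves convergence in probability, and hence (A). Positive transition densities and full support give (B).

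\paragraph{Stretching rates in the Gaussian renewing flow.}
For explicit formulae we use the flow of \citet{MV11}. In each renewal interval
\begin{equation}\label{eq:MV}
\sigma=\frac S2\begin{pmatrix}\zeta_1&\zeta_2\\ \zeta_2&-\zeta_1\end{pmatrix}
+\frac S{\sqrt2}\begin{pmatrix}0&\zeta_3\\-\zeta_3&0\end{pmatrix},
\end{equation}
with independent standard normal $\zeta_i$. The eigenvalues are $\pm\omega$, where $4\omega^2=S^2(\zeta_1^2+\zeta_2^2-2\zeta_3^2)$. Since $\zeta_1^2+\zeta_2^2$ is exponentially distributed, $\Pr(s>x)=\langle\exp(-2x^2/S^2-\zeta_3^2)\rangle$. The normalisation $\langle s\rangle=1$ gives $S^2=24/\pi$, so that
\begin{gather}
\Pr(s>x)=3^{-1/2}\ee^{-\pi x^2/12}\qquad(x\ge0),\label{eq:slaw}\\
\Lambda(a)\equiv\ln\langle\ee^{as}\rangle
=\ln\Big[1+a\,\ee^{3a^2/\pi}\operatorname{erfc}\big(-a\sqrt{3/\pi}\big)\Big].\label{eq:Lambda}
\end{gather}

The generalized Lyapunov exponents of this flow are $L(q)=T^{-1}\ln\langle\rho^q\rangle$, where $\rho=|\ee^{\sigma T}\bm e|$ and $\bm e$ is any unit vector \citep{MV11}. We take $\bm e$ uniformly random. Its angle $\varphi$ with the leading right singular vector of $\ee^{\sigma T}=\cosh(\omega T)+\sigma\sinh(\omega T)/\omega$ is then uniform, and
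\[
|\cos\varphi|\le\rho\,\ee^{-sT}\le1+\|\sigma\|/|\omega| .
\]
Both $|\cos\varphi|^{-1/2}$ and $(\|\sigma\|/|\omega|)^{1/2}$ have finite mean. Thus $\Xi=\ln\rho-sT$ satisfies $\langle\ee^{|\Xi|/2}\rangle\le C$ uniformly in $T$. The Cauchy--Schwarz inequality gives $|\langle\ee^{as}(\ee^{a\Xi/T}-1)\rangle|\le C|a|/T$ for bounded $a$ and large $T$. Therefore
\begin{equation}\label{eq:Lq}
\frac{L(a/T)}{a/T}=\frac{\Lambda(a)}{a}+O(1/T),
\end{equation}
uniformly for bounded $a$. Letting $a\to0$ yields $\lambda=1+O(1/T)$.

\section{Statistics of polymer extension}\label{sec:results}

\subsection{The limit law}

Put $Z(u,v)=\int_u^v(s-\kappa)$. Let $W(u)\in[0,H]$ move with velocity $s-\kappa$, except that it stays at $0$ or at $H$ for as long as this velocity points outwards. In other words, $W$ is the two-sided Skorokhod reflection of $Z$ \citep{KLRS07}: the content of a dam with inflow $s$, outflow $\kappa$ and capacity $H$.

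Solutions with different initial values remain ordered, and they all merge during any interval with $Z<-H$. By (B), such intervals occur arbitrarily far in the past. There is thus a unique stationary $W$, which is a function of the past of the flow. For $H=0$ we have $W\equiv0$. For $H=\infty$ and $\kappa>1$ we have $W(v)=\sup_{u\le v}Z(u,v)$.

At a given time, consider the events
\[
\cC=\{W=0,\ s<\kappa\},\qquad\cI=\{0<W<H\},\qquad\cS=\{W=H,\ s>\kappa\}.
\]
Almost surely, $A$ is continuous at that time and $s\neq\kappa$, so exactly one of them occurs. Almost surely it also holds on a neighbourhood of that time. Indeed, the times at which a stay at a barrier begins are countable, and by stationarity a prescribed time is not one of them.

\begin{theorem}
Consider a FENE dumbbell in a stationary state at fixed $\Wi>0$. Let $\Ku\to\infty$ and $b\to\infty$ with $(\ln b)/\Ku\to H\in[0,\infty)$. If $H>0$, assume {\rm(A)} and {\rm(B)}.
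\begin{enumerate}
\item[\rm(i)] $\Ku^{-1}\ln\max(R,1)-W\to0$ in probability.
\item[\rm(ii)] On $\cC$, the law of $\bm R$ given the flow tends to the centred Gaussian law whose covariance $\Sigma$ solves
\[
(\sigma-\kappa)\Sigma+\Sigma(\sigma-\kappa)^{\mathrm T}+2\kappa I=0 .
\]
\item[\rm(iii)] On $\cS$, if the leading eigenvalue of $\sigma$ is real, then $R/b\to\sqrt{1-\kappa/s}$ in probability. This is always the case for $d=2$. Otherwise, $\bm R/b$ is asymptotically distributed, uniformly in time, along the unique cycle of the frozen system $\dot{\bm x}=[\sigma-\kappa/(1-x^2)]\bm x$.
\end{enumerate}
Under {\rm(A)} and {\rm(B)}, statements {\rm(i)} and {\rm(ii)} also hold, with $H=\infty$, for a Hookean dumbbell with $\Wi<1/2$.
\end{theorem}

The proof is given in section~\ref{sec:proof}. The distribution thus has a coiled peak of weight $P_c=\Pr(\cC)$ on the scale $R_0$, and a stretched peak of weight $P_s=\Pr(\cS)$ on the scale $\Rmax$. The remaining probability is spread over the decades in between, according to the law of $W$.

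Lowering $\kappa$ raises $W$ in every realisation. Hence $P_c$ is non-increasing and $P_s$ is non-decreasing in $\Wi$. This proves, for all our flows, the monotone exchange between the peaks that was observed by \citet{MV11}. Moreover, $\dd W/\dd u=(s-\kappa)1_{\cI}$ has zero mean, so that
\begin{equation}\label{eq:sumrule}
\langle(s-\kappa)1_{\cS}\rangle-\langle(\kappa-s)1_{\cC}\rangle=1-\frac1{2\Wi}.
\end{equation}
At any finite $H$, the value $\Wi=1/2$ is the one at which the two peaks balance when weighted by $|s-\kappa|$.

\subsection{Hookean model}

The tail exponent is determined by $L(\alpha)/\alpha=\kappa$ \citep{BFL00,BCM03}. We use the same equation to define $\alpha$ above the transition. For the renewing flow \eqref{eq:MV}, strict convexity shows that $\Lambda(a)/a$ has a positive derivative. It increases from $0$ to $\infty$ as $a$ runs over the real line. Equation~\eqref{eq:Lq} then gives, for every fixed $\Wi>0$,
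\begin{equation}\label{eq:alpha}
\alpha=\frac{a}{\Ku}+O(\Ku^{-2}),\qquad\text{where}\quad
\Wi=\frac{a}{2\ln\big[1+a\,\ee^{3a^2/\pi}\operatorname{erfc}(-a\sqrt{3/\pi})\big]} .
\end{equation}
From now on $a$ denotes this root.

Near $\Wi=1/2$, we find $a\simeq(\Wi^{-1}-2)/(4\sqrt3/\pi-1)$. This is the quadratic approximation, with its coefficient now determined. Away from the transition that approximation fails:
\[
a\sim\frac{\pi}{6\Wi}\quad(\Wi\to0),\qquad
a\sim2\Wi\,\ln(1-3^{-1/2})\quad(\Wi\to\infty).
\]
In the first limit, the quadratic formula is too large by a factor of about $1.6$. In the second, it saturates, whereas $a$ is unbounded. Both limits are taken after $\Ku\to\infty$.

\subsection{FENE model}

For $H=0$, we have $\cS=\{s>\kappa\}$. In every flow with the one-time statistics \eqref{eq:MV}, renewing or not, the theorem and \eqref{eq:slaw} give
\begin{equation}\label{eq:H0}
\Pr(R>rb)\to\frac1{\sqrt3}\exp\left[-\frac{\pi}{48\,\Wi^2(1-r^2)^2}\right]\qquad(0<r<1).
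\end{equation}
The corresponding density vanishes linearly at $r=0$. It has a single maximum, located at the root of $(1-r^2)^2(5+r^{-2})=\pi/(12\Wi^2)$. The weights are
\begin{equation}\label{eq:Ps0}
P_s=1-P_c=3^{-1/2}\exp[-\pi/(48\Wi^2)] .
\end{equation}
They are analytic at $\Wi=1/2$. A fifth of the polymers are already stretched at $\Wi=1/4$.

For $H>0$, we have $\cS\subset\{s>\kappa\}$. The stretched peak therefore lies below the one given by \eqref{eq:H0}, and $P_s<1/\sqrt3$ whatever $\Wi$ and $H$. In the renewing flow \eqref{eq:MV} and its time-continuous Gaussian counterparts, long periods of weak and of strong stretching both have positive probability, so $P_c,P_s>0$.

Bimodality follows. For small $\delta$, the mean value of $p(R)$ over $[\delta b,2\delta b]$ is asymptotically $O(\delta)/b$. Its mean over $[2\delta b,b]$ is at least $[P_s-O(\delta^2)]/b$, and its mean over $[0,1]$ is of order one. Thus, \emph{for every $\Wi>0$ and every finite $H$, the two peaks are separated by a trough that becomes arbitrarily deep relative to both.}

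In the renewing flow, the weights at $H>0$ follow from a scalar integral equation. Put $\xi=s-\kappa$. At the renewal times, $W_{n+1}=\min\{H,\max\{0,W_n+\xi_n\}\}$. Hence $F(x)=\Pr(W_n\ge x)$ satisfies
\begin{equation}\label{eq:F}
F(x)=\langle F(x-\xi)\rangle\quad(0<x\le H),\qquad F=1\quad(x\le0),\qquad F=0\quad(x>H).
\end{equation}
By iteration, $F(x)$ is the probability that the walk $x-\xi_1-\xi_2-\cdots$ leaves $(0,H]$ through its lower end \citep[cf.][]{A03}. The time $\theta$ elapsed since the last renewal is uniform on $[0,1]$, and $\theta$, $\xi$ and $W_n$ are independent. Therefore
\begin{equation}\label{eq:weights}
\begin{gathered}
P_c=\langle1-F(-\theta\xi)\rangle,\qquad P_s=\langle F(H-\theta\xi)\rangle,\\
\Pr(R>rb)\to\big\langle F(H-\theta\xi)\,1_{\{s>\kappa/(1-r^2)\}}\big\rangle .
\end{gathered}
\end{equation}

For $H\ge1+\kappa$, these formulae imply
\begin{equation}\label{eq:largeH}
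P_c\asymp\frac{a}{1-\ee^{-aH}},\qquad P_s\asymp\frac{a}{\ee^{aH}-1},
\end{equation}
where both right-hand sides are read as $1/H$ at $a=0$. The symbol $\asymp$ means that the ratio of the two sides lies between positive constants, uniformly in $H$ and for $\Wi$ in a compact subset of $(0,\infty)$.

To prove \eqref{eq:largeH}, we use Wald's martingale. Since $\langle\ee^{a\xi}\rangle=1$, the function $\psi(x)=(1-\ee^{-ax})/a$ is a martingale along the walk; at $a=0$ we take $\psi(x)=x$. Optional stopping gives
\[
F(x)=\frac{\psi_+-\psi(x)}{\psi_+-\psi_-},
\]
where $\psi_\pm$ are the conditional means of $\psi$ at the upper and lower exits. As $-\xi\le\kappa$, we have $\psi(H)\le\psi_+\le\psi(H+\kappa)$. By \eqref{eq:slaw}, the overshoot at the lower end exceeds $x$ with probability at most $\ee^{-\pi x^2/12}$, so $-C\le\psi_-\le0$. Equations \eqref{eq:F} and \eqref{eq:weights} also give
\begin{gather*}
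\Pr(\theta\xi\ge1)\,F(H-1)\le P_s\le F(H),\\
\Pr(\theta\xi\le-\kappa/2)\,[1-F(\kappa/2)]\le P_c\le1-F(\kappa).
\end{gather*}
Substitution yields $P_s\asymp\ee^{-aH}/\psi(H)$ and $P_c\asymp1/\psi(H)$, as claimed.

In particular $P_s/P_c\asymp\ee^{-aH}$. At large $H$, the exchange between the peaks takes place in a window $|\Wi-1/2|\sim\Ku/\ln(\Rmax/R_0)$. Within this window each peak carries a weight of order $1/H$ only, and most polymers have intermediate extensions. The simulations of \citet{MV11} at $\Ku=10$, with $b=20$ and $b=10^3$, correspond to $H\approx0.3$ and $H\approx0.7$. They lie in the regime where no sharp threshold is expected.

\subsection{Proof of the limit law}\label{sec:proof}

We write $\bm R_u=\bm R(Tu)$, $\Phi_{vu}=\Phi(Tv,Tu)$, $G_{vu}=G(Tv,Tu)$ and $X(u)=T^{-1}\ln\max(R_u,1)$. Statement (i) is trivial for $H=0$, so we begin with $0<H<\infty$.

It suffices to prove convergence along a subsequence of any given sequence $T\to\infty$. We may therefore assume that (A) holds almost surely for all rational $u,v$. Both sides of (A) are locally Lipschitz in $u$ and $v$, uniformly in $T$, so the convergence is locally uniform. Fix such a realisation of the flow. Times defined through $W$ are now deterministic. The symbols $o(\cdot)$ refer to convergence in probability with respect to the thermal noise, uniformly on bounded intervals of $u$.

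On such an interval, $\max\nu\le T$ with probability tending to one. Thus \eqref{eq:noise} gives
\begin{equation}\label{eq:basic}
|\bm R_v-G_{vu}\bm R_u|\le\ee^{o(T)}\max_{u\le w\le v}\|G_{vw}\|,\qquad
\|G_{vw}\|=\exp\Big[T\!\int_w^v(s-\kappa f)+o(T)\Big].
\end{equation}

\paragraph{Upper bound.}
Since $f\ge1$, it follows that
\[
X(v)\le\max\Big\{X(u)+Z(u,v),\ \max_{u\le w\le v}Z(w,v)\Big\}+o(1).
\]
Start a dam at the value $H$, early enough for it to have merged with $W$ before the interval of interest. Let $u$ be the last time, up to $v$, at which this dam is full. After $u$ only the lower barrier acts, so its content at $v$ is $\max\{H+Z(u,v),\max_wZ(w,v)\}$. As $X(u)\le H+o(1)$, we obtain
\begin{equation}\label{eq:XleW}
X\le W+o(1).
\end{equation}

\paragraph{Departure from the coiled state.}
For the lower bound, we must show that the polymer has a component in the direction that the flow is going to stretch. Suppose $W(v)>0$, and let $u_0$ be the last zero of $W$ before $v$. Choose a unit vector $\bm n$ with $|\Phi_{vu_0}^{\mathrm T}\bm n|=\|\Phi_{vu_0}\|$, and set $\bm k_u=\Phi_{vu}^{\mathrm T}\bm n$. The inequalities $\|\Phi_{vu_0}\|/\|\Phi_{uu_0}\|\le|\bm k_u|\le\|\Phi_{vu}\|$ give
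\begin{equation}\label{eq:k}
|\bm k_u|=\exp\Big[T\!\int_u^vs+o(T)\Big]\qquad(u_0\le u\le v).
\end{equation}

Choose $u_1\in(u_0,v)$ such that $W\le H/4$ on $[u_0,u_1]$. On this interval $W(u)=Z(u_0,u)$. By \eqref{eq:XleW}, the nonlinear part of the spring force satisfies $(f-1)R\le2R^3/b^2\le\ee^{-5HT/4+o(T)}$. The Hookean propagator amplifies it by at most $\ee^{HT/4+o(T)}$. Thus $\bm R_{u_1}$ differs by $o(1)$ from the Hookean solution started from $\bm R_{u_0}$ and driven by the same noise.

Given $\bm R_{u_0}$, the component of that solution along $\bm k_{u_1}$ is Gaussian, with variance
\[
2\kappa T\int_{u_0}^{u_1}\ee^{-2\kappa T(u_1-u)}\frac{|\bm k_u|^2}{|\bm k_{u_1}|^2}\,\dd u=\ee^{2TW(u_1)+o(T)} .
\]
Whatever its mean, a Gaussian variable lies within $1/T$ standard deviations of zero with probability at most $1/T$. Hence $|\bm k_{u_1}\cdot\bm R_{u_1}|\ge|\bm k_{u_1}|\,\ee^{TW(u_1)+o(T)}$. The product $\bm k_u\cdot\Phi_{uu_1}\bm R_{u_1}$ does not depend on $u$. Using \eqref{eq:k} for the lower bound and \eqref{eq:XleW} for the upper bound, we find
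\begin{equation}\label{eq:seed}
|\Phi_{uu_1}\bm R_{u_1}|=\exp\Big[TW(u_1)+T\!\int_{u_1}^us+o(T)\Big]\qquad(u_1\le u\le v).
\end{equation}

\paragraph{Lower bound.}
Define
\[
Y(u)=W(u_1)+\int_{u_1}^u(s-\kappa f),\qquad \mu=\min_{[u_1,v]}W>0,
\]
and consider times $u\le v$ up to the first moment at which $Y=\mu/2$. By \eqref{eq:seed}, $|G_{uu_1}\bm R_{u_1}|=\ee^{TY(u)+o(T)}$. The remainder in \eqref{eq:basic} is at most $\ee^{T[Y(u)-\mu/2]+o(T)}$. Therefore $X=Y+o(1)$.

Fix $0<\varepsilon<\mu/4$. Wherever $Y\le H-\varepsilon$, we have $f=1+o(1)$. Let $u'$ be the last time in $[u_1,u]$ at which $Y\ge H-\varepsilon$, or $u'=u_1$ if there is none. In both cases $Y(u')\ge W(u')-\varepsilon$. Also $W(u)\le W(u')+Z(u',u)$, because the lower barrier is inactive. Hence
\[
Y(u)=Y(u')+Z(u',u)+o(1)\ge W(u)-\varepsilon+o(1).
\]
With probability tending to one, $Y$ therefore does not reach $\mu/2$, and these estimates hold up to $v$. Since $\varepsilon$ is arbitrary, \eqref{eq:XleW} shows that $X$ and $Y$ both converge to $W$ on $[u_1,v]$. If instead $W(v)=0$, then \eqref{eq:XleW} suffices. This proves (i). The convergence of $Y$ also shows that
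\begin{equation}\label{eq:balance}
\int_u^v(s-\kappa f)\to0\qquad\text{whenever $W=H$ on $[u,v]$.}
\end{equation}

\paragraph{Hookean dumbbell.}
Here $\kappa>1$, and the remote past must be controlled. The variables $\Theta_n^{(j)}=\sup_{T\ge j}T^{-1}\ln\|\Phi_{1-n,-n}\|$ are stationary in $n$ and are dominated by $\int_{-n}^{1-n}\|A\|$. By Birkhoff's theorem, their averages over $n$ converge. By \eqref{eq:upper}, dominated convergence and ergodicity, the limits decrease as $j\to\infty$ to a value not exceeding $\langle s\rangle=1$. Fix $\kappa'\in(1,\kappa)$. Almost surely there are then $j$ and $C$ such that $\|\Phi_{0u}\|\le\ee^{T(C+\kappa'|u|)}$ for all $u\le0$ and $T\ge j$.

Letting $t_0\to-\infty$ in \eqref{eq:duhamel}, we see that $\bm R(0)$ is centred Gaussian given the flow. Its covariance is $2\kappa T\int_{-\infty}^0\ee^{2\kappa Tu}\Phi_{0u}\Phi_{0u}^{\mathrm T}\,\dd u$. By (A) and the bound just obtained, the trace of this matrix is $\exp[2T\sup_{u\le0}Z(u,0)+o(T)]$. The ratio of $R^2$ to the trace is bounded above and below in probability, and (i) follows.

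\paragraph{Coiled peak.}
Now let $H$ be arbitrary and put $M=A(0)$. On $\cC$, choose $\eta>0$ such that, on $[-\eta,0]$, $W=0$ and \eqref{eq:frozen} applies with $\varepsilon=[\kappa-s(M)]/2$. Then $\|G(t,t')\|\le C\ee^{-\varepsilon(t-t')}$ for $-\eta T\le t'\le t\le0$. By (i), $R(-\eta T)\le\ee^{o(T)}$, so this initial value is forgotten.

Equation \eqref{eq:noise} shows that $R(t)$ is bounded in probability, with a bound independent of $t\in[-\eta T/2,0]$. It also shows that the maximum of $R$ over any fixed interval $[t_0,0]$ is bounded in probability. On such an interval, $f\to1$ and $\sigma\to M$ uniformly. Letting first $T\to\infty$ and then $t_0\to-\infty$ in \eqref{eq:duhamel} gives
\[
\bm R(0)-\int_{-\infty}^0\ee^{(\kappa-M)t}\,\dd\bm N(t)\to0 .
\]
The integral is Gaussian with covariance $\Sigma$, which proves (ii).

\paragraph{Stretched peak.}
Let $M$ have distinct eigenvalues and $s=s(M)>\kappa$. We first find the recurrent points of
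\begin{equation}\label{eq:ode}
\dot{\bm x}=(M-\kappa f)\bm x,\qquad f=1/(1-x^2),\qquad x<1 .
\end{equation}
Since $\bm x(t)$ is a positive multiple of $\ee^{Mt}\bm x(0)$, a non-zero recurrent point lies on an eigenline or in the invariant plane of a complex pair. Let $s'$ be the corresponding real part. Then $\bm x=\beta(t)\bm e(t)$, where $\bm e(t)=\ee^{(M-s')t}\bm x(0)$ is constant or periodic, and $\dot\beta/\beta=s'-\kappa f(\beta\bm e)$.

The right-hand side decreases strictly from $s'-\kappa$ to $-\infty$ as $\beta$ grows. A positive recurrent solution therefore exists only if $s'>\kappa$. It is then unique, it is constant or periodic, and the time average of $\kappa f$ along it is $s'$. We call it \emph{leading} if $s'=s$. The leading solutions are those described in (iii).

Because $d\le3$ and $M$ is traceless, a complex pair with $s'>0$ is always leading. The non-leading recurrent points are thus the origin and, possibly, two equilibria with $\kappa f=s'<s$. At all of them $s-\kappa f>0$.

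We now average over the flow as well as the noise. By \eqref{eq:f2}, the triple $(\sigma(0),1_{\cS},\bm R(0)/b)$ converges in law along a subsequence to some $(M,1_{\cS},\bm x)$ with $x<1$, and $f$ is uniformly integrable. Over a fixed interval of $t$, the changes in $\sigma$ and $1_{\cS}$ vanish in probability, as does the noise $\bm N/b$. By stationarity, the law of $\bm x$ given $(M,1_{\cS})$ is therefore invariant under \eqref{eq:ode}. By Poincar\'e's theorem, it is carried by recurrent points.

Let $\cN$ be the event that $\cS$ occurs and $\bm x$ is not leading. A cycle carries a unique invariant probability, so (iii) is equivalent to $\Pr(\cN)=0$. We already know that $s-\kappa f$ has zero conditional mean on $\cS\setminus\cN$ and is positive on $\cN$.

Suppose $H>0$. Up to a null set, the times $u\in[0,1]$ at which $\cS$ holds form a countable union of intervals. We apply \eqref{eq:balance} to each of them. Fatou's lemma and stationarity give $\langle\kappa f1_{\cS}\rangle\ge\langle s1_{\cS}\rangle$ in the limit. Hence $\langle(s-\kappa f)1_{\cN}\rangle\le0$, and $\Pr(\cN)=0$.

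Suppose finally that $H=0$, so that $\cS=\{s>\kappa\}$. We use a logarithmic test function, as in the theory of stochastic persistence \citep{B18}. It suffices to restrict $M=\sigma(0)$ to a compact set of matrices with distinct eigenvalues and $s>\kappa$. On this set, $s-\kappa f\ge c>0$ at all non-leading recurrent points. Choose $t_*$ with $\ln b\ll t_*\ll T$. Outside an event of vanishing probability, which depends only on the flow, $\sigma-M=o(1)$ uniformly on $[0,t_*]$.

Take real coordinates $\bm R=(\bm R^{(1)},\bm R^{(2)})$ in which $M=\operatorname{diag}(M_1,M_2)$, the block $M_1$ carries the leading eigenvalues, and $M_1-s$ is antisymmetric. Denote the blocks of $\sigma$ by $\sigma_{ij}$, and let $Q$ solve
\[
\dot Q=\sigma_{11}Q-Q\sigma_{22}-Q\sigma_{21}Q+\sigma_{12},\qquad Q(t_*)=0 .
\]
The linear equation $\dot Q=M_1Q-QM_2$ is exponentially stable backwards in time, and $\sigma_{12}=o(1)$. Hence $Q=o(1)$ on $[0,t_*]$. As $Q$ depends only on the flow, It\^o calculus applies to $\bm z=\bm R^{(1)}-Q\bm R^{(2)}$, and
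\[
\dd\bm z=(\sigma_{11}-Q\sigma_{21}-\kappa f)\bm z\,\dd t+\dd\bm N^{(1)}-Q\,\dd\bm N^{(2)} .
\]
The covariance of the noise per unit time has trace $D+o(1)$, with $D=D(M)>0$.

Put $z_0^2=3D/(2c)$ and $y=z^2/(z_0^2+z^2)$. The drift of $\frac12\ln(z_0^2+z^2)$ is at least $K-o(1)$, where
\[
K=(s-\kappa f)\,y+\frac c3(1-y)(1-2y).
\]
This logarithm can change only by $O(\ln b)=o(t_*)$. The average of $K$ over the ensemble and over $t\in[0,t_*]$ is therefore at most $o(1)$.

Pass to a joint limit $(M,\bm x,y)$ under this averaging. By stationarity, its first two components have the law found above, restricted to the compact set. On a leading solution $\bm x^{(1)}\neq0$, so $z\to\infty$ and $y=1$. There $K=s-\kappa f$, which has zero mean. On $\cN$ we have $K\ge cy+\frac c3(1-3y)=c/3$. Hence $\Pr(\cN)=0$, and the proof is complete. \qed

\section{Conclusions}\label{sec:concl}

At large Kubo number, the logarithm of the extension of a dumbbell behaves like the content of a finite dam, filled at the frozen stretching rate $s$ and drained at the rate $1/(2\tau_p)$. This reduction gives the shapes and weights of the coiled and stretched peaks, together with the distribution between them on a logarithmic scale. It shows that the two-peak scenario found numerically by \citet{MV11} depends neither on two-dimensionality, nor on Gaussian statistics, nor on the renewal of the flow.

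A long correlation time is not sufficient for the peaks to dominate the distribution. It must be compared with the time $\langle s\rangle^{-1}\ln(\Rmax/R_0)$ needed to unravel the polymer. If the correlation time is much the longer of the two, the stretched fraction is $\Pr(s\tau_p>1/2)$. If it is much the shorter, the renewing flow displays a transition at $\Wi=1/2$, of width $\Ku/\ln(\Rmax/R_0)$.

The theorem is asymptotic at fixed $\Wi$, and we have obtained a rate of convergence in $\Ku$ only for the exponent $\alpha$. Property (A), which is needed when $H>0$, has been proved for stochastic models and not for the Navier--Stokes equations. Isotropic turbulence has $\Ku\approx0.3$ when the correlation time of the strain is used \citep{PPV23}, and so lies outside the regime considered here. A slowly and randomly modulated linear flow, in which $H$ can be adjusted, would allow a direct test of \eqref{eq:H0} and \eqref{eq:weights}.

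\end{document}
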